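\documentclass[aps,prl,onecolumn,notitlepage,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Eq}[1]{Eq.\,\eqref{eq:#1}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{Variational Monte Carlo with Lazily Updated Transformers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Autoregressive transformers represent ground states of large qubit systems with high accuracy.
Their training is dominated by the local energy, which for $N$ Rydberg atoms takes $\cO(N^2)$ iterations of the network cell and $\cO(N^3)$ operations per sample.
Patching the input lowers the prefactors of these costs, but not the exponents.
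Here we lower the exponents without changing the wavefunction.
After flipping an atom, we recompute only those sequence elements whose attention output changes noticeably, and we remove the resulting bias by randomizing the threshold.
For bounded weights, we prove that $\cO(N\log^2N)$ iterations suffice on average, at any fixed added variance per atom.
The attention need not be local.
For two transformer cells and bounded amplitude ratios, the cost is also polynomial in the weights, which admits sharply focused attention.
With local windows and global linear attention, a complete training step takes $\cO(N\log^2N)$ operations per sample, below the quadratic cost of recurrent networks.
All results are analytical.
\end{abstract}
\maketitle

\section{Introduction}
Artificial neural networks have become a standard wavefunction ansatz for variational Monte Carlo (VMC) ground state searches~\cite{Carleo2017}.
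Autoregressive networks are particularly convenient, since a single pass produces an exact and independent sample~\cite{Sharir2020,HibatAllah2020}.
Sprague and Czischek combined a transformer (TF)~\cite{Vaswani2017} acting on patches of $p$ atoms with a small recurrent neural network (RNN)~\cite{Sprague2024}.
Their large, patched transformer (LPTF) reaches energies within the uncertainty of quantum Monte Carlo simulations~\cite{Merali2024} for Rydberg arrays of up to $40\times40$ atoms.

The limiting step is the local energy, which needs one network pass for each of the $N$ atoms that can be flipped.
For the LPTF, this amounts to $\cO(N^2/p)$ network iterations and $\cO(N^3/p^2)$ attention operations per sample~\cite{Sprague2024}.
Recent architectures, such as hierarchical mixer models~\cite{Oyedemi2026} and parallel scan RNNs~\cite{Merali2026}, make each pass cheaper or more parallel.
They still need $\cO(N)$ passes, so that their total work remains at least quadratic.
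Faster updates are available for restricted networks, with a finite receptive field~\cite{Gu2026} or few nonlinearities~\cite{Paul2025}.
Sampling the terms of the Hamiltonian helps when their magnitudes differ widely~\cite{Wei2018,Wu2025}, whereas all off-diagonal terms of the Rydberg Hamiltonian are equal.

Closest to our work is the vector-quantized TF of Sharir, Chan, and Anandkumar~\cite{Sharir2022,Sharir2023}.
It quantizes the attention outputs so that similar configurations can share computations, and saves about a factor of ten in numerical tests.
However, it modifies the ansatz, the amount of sharing is observed and not proven, and the reported total cost remains cubic.
Linear scaling is left there as an open goal.

In this work, we reach this goal up to logarithmic factors, in exchange for a controlled increase of the variance.
We combine two known tools, thresholded network updates~\cite{Neil2017,Dutson2023} and randomized multilevel estimators~\cite{Giles2008,McLeish2011,Rhee2015}.
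Our contribution is the resulting local energy estimator and the proof of its efficiency, which rests on two normalizations.
The attention weights sum to one, so that an average flip changes only few sequence elements noticeably.
The conditional probabilities also sum to one, so that the many neglected changes add up in squares.

We first bound cost and variance by a single quantity, the mean influence of a flip.
We then bound this quantity, also for sharply focused attention, and finally count the operations in a complete training step.

\section{Results}
\subsection{Rydberg atom arrays}
We consider $N=L\times L$ atoms on a square lattice with unit spacing and the Hamiltonian
\begin{align}
\hat{\mathcal H}=-\frac{\Omega}{2}\sum_{i}\hat\sigma^x_i-\delta\sum_i\hat n_i+\sum_{i<j}V_{i,j}\hat n_i\hat n_j,
\qquad V_{i,j}=\frac{\Omega R_{\mathrm b}^6}{|\boldsymbol r_i-\boldsymbol r_j|^6}.
\label{eq:H}
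\end{align}
Here $\Omega>0$ is the Rabi frequency, $\delta$ the detuning, and $R_{\mathrm b}$ the blockade radius.
The ground state is positive in the occupation basis.
As in Ref.~\cite{Sprague2024}, we therefore use $\Psi(\bs)=\sqrt{\pi(\bs)}$, where the network encodes a distribution $\pi$ over $\bs\in\{0,1\}^N$.

Let $\bs^i$ be the configuration $\bs$ with atom $i$ flipped, and let $V(\bs)$ be the diagonal part of \Eq{H}.
The local energy is
\begin{align}
E_{\mathrm{loc}}(\bs)=V(\bs)-\frac{\Omega}{2}\sum_{i=1}^Nr_i(\bs),
\qquad r_i(\bs)=\frac{\Psi(\bs^i)}{\Psi(\bs)}.
\label{eq:Eloc}
\end{align}
We write $\Ex$ for the average over $\bs\sim\pi$ and over any random numbers used by the algorithm.

\subsection{Patched transformers}
The array is divided into $n=N/p\geq2$ patches with states $s_1,\dots,s_n$.
Sequence position $b$ receives the patch $s_{b-1}$, where $s_0=0$, and embeds it together with a positional encoding into a vector $x^0_b$.
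Each transformer cell $t=1,\dots,T$ has $h$ attention heads $\mu$ and computes
\begin{align}
A^{t\mu}_{bc}=\frac{P^{t\mu}_{bc}\exp\left[e^{t\mu}(x^{t-1}_b,x^{t-1}_c)\right]}{Z^{t\mu}_b},\qquad
y^{t\mu}_b=\sum_{c\leq b}A^{t\mu}_{bc}\,v^{t\mu}(x^{t-1}_c),\qquad
x^t_b=F_t(x^{t-1}_b,y^t_b).
\label{eq:cell}
\end{align}
The score $e$ is the scaled product of query and key, $v$ is the value vector, and $Z$ normalizes each row of $A$.
The attention output $y^t_b$ collects all heads, and $F_t$ contains the output projection and the feed-forward and normalization layers.

The fixed matrix $P$ is nonnegative, vanishes for $c>b$, and has rows that sum to one.
The models of Ref.~\cite{Sprague2024} have $P_{bc}=1/b$ and $T=2$.
We allow any $P$, which includes local windows and distance-dependent weights in the spirit of Ref.~\cite{Viteritti2026}.

A readout turns $x^T_b$ into a strictly positive distribution over the next patch, so that $\pi(\bs)=\prod_b\pi(s_b|x^T_b)$.
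It is a softmax layer in the patched TF and a patched RNN in the LPTF.
One \emph{network iteration} is the evaluation of all cells and the readout at one position.
The direct evaluation of \Eq{Eloc} takes about $Nn/2$ iterations, even if everything before the flipped patch is reused.

The weights enter our bounds through two numbers.
The first is a bound $B$ on the scores, $|e|\leq B$.
The second is a common Lipschitz constant $\Lambda\geq\max(1,B)$ of the layers, defined in the Methods section.
At fixed $p$, both are bounded by polynomials in the weight norms and layer widths, independently of $N$.

\subsection{Lazy updates}
We store all activations $x^t_b$ and $y^t_b$ while sampling $\bs$.
Flipping atom $i$ changes the input at one position $a=a(i)$.
A \emph{lazy pass} with threshold $0<\theta\leq1$ tracks the effect of this change on a growing set of active positions.
It starts from $S_0=\{a\}$ and the embeddings $\tilde x^0$ of $\bs^i$, and performs three steps for $t=1,\dots,T$:
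\begin{enumerate}
\item Obtain the attention outputs $\tilde y^t$ belonging to the inputs $\tilde x^{t-1}$ by correcting the stored sums.
\item Form $S_t$ by adding to $S_{t-1}$ every $b$ with $\|\tilde y^t_b-y^t_b\|>\theta_t$, where $\theta_t=(12\Lambda^2)^{t-1}\theta$.
\item Set $\tilde x^t_b=F_t(\tilde x^{t-1}_b,\tilde y^t_b)$ for $b\in S_t$, and keep $\tilde x^t_b=x^t_b$ otherwise.
\end{enumerate}
With $s'_b$ denoting the patches of $\bs^i$, the pass returns
\begin{align}
r^\theta_i(\bs)=\prod_{b=1}^n\sqrt{\frac{\pi(s'_b|\tilde x^T_b)}{\pi(s_b|x^T_b)}}.
\label{eq:lazy}
\end{align}
Only the active positions and the flipped patch contribute factors different from one.
The last patch is never used as an input, so its atoms have no active positions and their ratios are exact.

A fixed threshold would bias the energy and void the variational principle.
We therefore use $J=\lceil\log_2n\rceil$ levels of refinement.
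For $0\leq l<J$, let $r_{i,l}$ be \Eq{lazy} with threshold $2^{-l}\theta$, and let $r_{i,J}=r_i$ be the result of a full pass.
Independently for each atom, we draw a level $\ell\in\{0,\dots,J\}$ with $\Pr(\ell\geq l)=2^{-l}$ and set
\begin{align}
\hat r_i=r_{i,0}+\sum_{l=1}^{\ell}2^l\left(r_{i,l}-r_{i,l-1}\right),
\qquad \hat E(\bs)=V(\bs)-\frac\Omega2\sum_i\hat r_i .
\label{eq:est}
\end{align}

The performance of this estimator depends on how much a flip changes the attention outputs of the \emph{exact} network.
For $0<\alpha\leq1$, we define the mean influence
\begin{align}
\cI_\alpha=1+\frac1N\sum_{i=1}^N\sum_{b=1}^n\Ex\,u_{ib}^\alpha,
\qquad u_{ib}(\bs)=\sum_{t=1}^T\left\|y^t_b(\bs^i)-y^t_b(\bs)\right\|.
\label{eq:infl}
\end{align}
The exponent $\alpha$ is used only in the analysis, and the main case is $\alpha=1$.

\begin{theorem}\label{thm:main}
For every choice of weights and every $\bs$, the mean of $\hat E(\bs)$ equals $E_{\mathrm{loc}}(\bs)$.
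The added variance and the number $\mathcal C$ of network iterations per sample satisfy
\begin{align}
\Sigma^2\equiv\mathrm{Var}\,\hat E-\mathrm{Var}\,E_{\mathrm{loc}}\leq\frac{\Omega^2N}{4}\,\Gamma\cI_\alpha J_\alpha\theta^{2-\alpha},
\qquad \Ex\,\mathcal C\leq2N\left(1+\cI_\alpha J_\alpha\theta^{-\alpha}\right),
\label{eq:main}
\end{align}
where $\Gamma=6\Lambda^4(12\Lambda^2)^{2T-2}$ and $J_\alpha=\sum_{l=0}^{J-1}2^{-(1-\alpha)l}$.
In particular, for $0<\eta\leq1$ and any $\cI\geq\cI_1$, the threshold $\theta=\eta/(\Gamma\cI J)$ gives
\begin{align}
\Sigma^2\leq\eta\,\frac{\Omega^2N}{4},\qquad
\Ex\,\mathcal C\leq2N\left(1+\frac{\Gamma\cI^2J^2}{\eta}\right).
\label{eq:eta}
\end{align}
\end{theorem}

All proofs are given in the Methods section.
The ansatz, the samples, and the variational energy are those of the original network.
The VMC gradient is linear in the local energies and thus also remains unbiased.

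\subsection{Diffuse and focused attention}
The sum over $b$ in \Eq{infl} has $n$ terms, so Theorem~\ref{thm:main} is useful only if most of them are small.
We show that this follows from the architecture.

\begin{theorem}\label{thm:infl}
Let the matrices $P$ be arbitrary.

(a) For any number of cells, $\cI_1\leq2\,(4\Lambda^2\mathrm e^{2B})^T$.

(b) If $T=2$ and $\pi(\bs^i)\leq\rho\,\pi(\bs)$ for all $i$ and $\bs$, then $\cI_1\leq61\,\Lambda^4\rho^2\ln(5\Lambda hn)$.
\end{theorem}

By part (a), any patched TF or LPTF of fixed size with bounded weights needs only $\cO(N\log^2N/\eta)$ iterations per local energy.
This part adapts Hahn's argument that one input has little effect on a TF with bounded scores~\cite{Hahn2020}; see also Refs.~\cite{Hahn2024,Qiao2026}.

Bounded scores have a physical drawback if $P_{bc}=1/b$.
No attention weight can then exceed $\mathrm e^{2B}/b$, so that a patch in a large array cannot single out its neighbor in the previous row.
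One remedy is a distance-dependent $P$, which part (a) covers at no extra cost.
The other is to let the scores grow like $\log N$, but then the factor $\mathrm e^{2B}$ becomes a power of $N$.

Part (b) removes this exponential factor at the depth used in Ref.~\cite{Sprague2024}.
The attention may be sharply focused, and its targets may depend on the configuration.
As long as $\Lambda$, $\rho$, and $h$ grow as $N^{o(1)}$, the local energy takes $N^{1+o(1)}/\eta$ iterations.
A related bound for one cell with a Boolean output and uniformly distributed inputs is of order $\sqrt n$, up to logarithms~\cite{Kozachinskiy2026}.

The condition in part (b) is natural for Rydberg arrays.
We show in the Methods section that the exact ground state satisfies it with
\begin{align}
\rho=\left(1+2|\delta|/\Omega+10R_{\mathrm b}^6\right)^2
\label{eq:rho}
\end{align}
for every system size, in every phase, and at the phase transitions.
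For a trained network it remains an assumption, which affects the efficiency of \Eq{est} but never its mean.

\subsection{Complete training steps}
A training step also includes sampling, the diagonal energy, and backpropagation.
Moreover, a network iteration with dense attention takes $\cO(n)$ operations.
This last factor disappears for two common kinds of heads.
In a \emph{window head}, $P_{bc}$ vanishes unless $b-c$ is one of $\cO(1)$ offsets, for example those of the neighboring patches on the lattice.
In a \emph{linear head}~\cite{Katharopoulos2020}, $P_{bc}=1/b$ and the score has the form $\exp[e(x,x')]=\phi(x)\cdot\chi(x')$, with $D$ features that take $\cO(D)$ operations to compute.
A linear head still connects each patch to all previous ones.

\begin{theorem}\label{thm:total}
Fix $p$, $T$, the layer widths, $\Lambda$, and $\eta$.
A training step with unbiased energy and gradient and with $\Sigma^2\leq\eta\,\Omega^2N/4$ takes the following expected number of operations per sample:

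(a) $\cO(N^2\log^2N)$ for any network of the form of \Eq{cell};

(b) $\cO(DN\log^2N)$ if every head is a window head or a linear head.

(c) For every fixed $k>0$, a network with $P_{bc}=1/b$ and the usual query--key scores of head dimension $d_0$ can be replaced by a network of type (b) with $D=\cO(\log^{d_0}N)$.
All amplitudes then change by a relative error $\cO(N^{-k})$.
\end{theorem}

Table~\ref{tab:1} compares these costs with earlier approaches.
Part (c) uses the polynomial approximation of attention~\cite{Alman2023}.
With $d_0=16$ as in Ref.~\cite{Sprague2024}, it is of asymptotic interest only.

\begin{table}
\caption{\textbf{Cost of a training step per sample.}
We show the scaling with $N$ at fixed patch and network size.
The first three rows evaluate the local energy exactly.
The last two give expected costs for bounded weights and an added variance of at most $\eta\,\Omega^2N/4$ at fixed $\eta$.}
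\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{lll}
Approach & Network iterations & Total operations\\
\hline
Patched TF and LPTF~\cite{Sprague2024} & $N^2$ & $N^3$\\
Vector-quantized TF~\cite{Sharir2022} & about $N$ (observed) & $N^3$\\
Patched and parallel scan RNN~\cite{Sprague2024,Merali2026} & $N^2$ & $N^2$\\
Lazy updates, unchanged LPTF & $N\log^2N$ & $N^2\log^2N$\\
Lazy updates, window and linear heads & $N\log^2N$ & $N\log^2N$\\
\end{tabular}
\end{ruledtabular}
\end{table}

A fair comparison must account for the added noise, since the cost of a given error bar is proportional to the product of cost and variance per sample.
We write $\mathrm{Var}\,E_{\mathrm{loc}}=\nu\,\Omega^2N/4$ and choose $\eta=\min(\nu,1)$, which at most doubles the variance.
By \Eq{eta} and Theorem~\ref{thm:infl}(a), the number of iterations needed for the \emph{same} error bar is then multiplied by
\begin{align}
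\cO\!\left(\frac{\log^2N}{N\min(\nu,1)}\right)
\label{eq:gain}
\end{align}
relative to the direct evaluation.
The gain is nearly a factor $N$ if $\nu$ stays constant, as is observed for TFs of fixed size on large lattices~\cite{Viteritti2026}.

Simply evaluating a random fraction $f$ of the flips does not achieve this.
It adds the variance $(\Omega^2N/4)(1/f-1)$ times the variance of $r_i$ across the atoms.
A variance of order $N$ thus requires a fixed fraction of all passes.

The dependence on $\eta$ improves if the influence decays with distance.
Suppose that $u_{ib}$ is bounded by a power law with exponent $\gamma>2$ in the lattice distance between positions $a(i)$ and $b$.
Then $\cI_\alpha$ and $J_\alpha$ are bounded for $2/\gamma<\alpha<1$, and \Eq{main} gives $\cO(N\eta^{-\alpha/(2-\alpha)})$ iterations.
For $\gamma=6$, the exponent of $1/\eta$ can be taken arbitrarily close to $1/5$.

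\section{Discussion}
We have shown that the local energy of a transformer quantum state does not require one network pass per atom.
For the LPTF with bounded weights, lazy updates reduce the number of network iterations from quadratic to nearly linear, and the total cost from cubic to nearly quadratic.
With window and linear heads, the entire training step is nearly linear.
Since \Eq{est} leaves the wavefunction unchanged, it applies directly to networks that are already trained.
It also applies to other Lipschitz readouts, such as the mixer readout of Ref.~\cite{Oyedemi2026}.

Our results concern the cost of a training step.
They imply neither lower variational energies nor a bound on the number of steps.
We have run no simulations, and the worst-case constants are large, with $\Gamma=864\Lambda^8$ for two cells.
The bounds therefore do not certify a speed-up at the system sizes of Ref.~\cite{Sprague2024}.
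Any other choice of thresholds is equally unbiased, so that they can be tuned by measuring $\Sigma^2$.

The estimator also gives up the zero-variance property of the local energy.
As the state improves, $\eta$ must be lowered, and by \Eq{gain} the proven advantage ends when $\nu$ reaches the order of $\log^2N/N$.

Two extensions remain open.
Our variance bound uses positive wavefunctions, because errors in a learned phase need not add up in squares.
We also do not know whether Theorem~\ref{thm:infl}(b) extends to more than two cells.
Resolving the first point would carry the nearly linear scaling over to frustrated systems with a nontrivial sign structure.

\section{Methods}
\subsection{Transformer quantum states}
All vector norms are Euclidean unless marked otherwise, and we count operations in exact real arithmetic.
The embeddings are bounded, and every $F_t$ ends with a normalization layer.
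All activations therefore lie in fixed bounded sets, also during a lazy pass.
On these sets, let the value maps be bounded by $v_{\max}$ and have Lipschitz constant $L_v$, and let the scores have Lipschitz constant $L_e$ in each argument.
We choose $\Lambda\geq\max\{1,B,h(L_v+4v_{\max}L_e)\}$ such that a flip changes an embedding by at most $\Lambda$, and such that
\begin{align}
\|F_t(x,y)-F_t(x',y')\|\leq\Lambda\left(\|x-x'\|+\|y-y'\|\right),\qquad
\left|\ln\frac{\pi(s|x)}{\pi(s|x')}\right|\leq\Lambda\|x-x'\|.
\label{eq:lip}
\end{align}
The proofs use no other property of the layers.

The LPTF consists of affine maps, rectified linear units, regularized normalization layers, $p/4$ gated recurrent steps with bounded hidden states, and logarithms of softmax functions.
On bounded sets, each of them has a Lipschitz constant that is polynomial in the weight norms and widths.
At fixed $p$, the same thus holds for $\Lambda$.

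\subsubsection{Stability of the self-attention}
\begin{lemma}\label{lem:att}
Consider two input sequences $x,x'$ of one cell, with $d_c=\|x_c-x'_c\|$.
Let $A,A'$ be their attention matrices, averaged over the heads.
Then
\begin{align}
\|y_b-y'_b\|\leq\Lambda\Big[d_b+\sum_c(A_{bc}+A'_{bc})\,d_c\Big]\leq3\Lambda\max_cd_c .
\label{eq:att}
\end{align}
\end{lemma}
\begin{proof}
We first consider one head and drop the index $b$.
We have $A'_c=A_c\mathrm e^{\Delta_c}/\zeta$, with score changes $|\Delta_c|\leq L_e(d_b+d_c)$ and a normalization $\zeta$.
If $\zeta\geq1$, then $A'_c-A_c\leq A'_c(1-\mathrm e^{-\Delta_c})\leq A'_c|\Delta_c|$.
If $\zeta<1$, the same holds with $A$ and $A'$ exchanged.
Both rows sum to one, so the positive and negative parts of their difference have equal sums.
Hence
\begin{align}
\sum_c|A_c-A'_c|\leq2\sum_c(A_c+A'_c)|\Delta_c|.
\label{eq:tv}
\end{align}
The output of this head changes by at most
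\begin{align}
L_v\sum_cA_cd_c+v_{\max}\sum_c|A_c-A'_c|
\leq(L_v+4v_{\max}L_e)\Big[d_b+\sum_c(A_c+A'_c)d_c\Big].
\end{align}
Summing over the $h$ heads gives \Eq{att}.
\end{proof}

\subsection{Lazy updates}
We fix an atom $i$ and write $x',y'$ for the exact activations of $\bs^i$.
We define $I_i(\bs)=1+\sum_bu_{ib}^\alpha$, so that $\sum_i\Ex I_i=N\cI_\alpha$.
Note that $I_i(\bs^i)=I_i(\bs)$.
We further set $G=2\Lambda(12\Lambda^2)^{T-1}$, which satisfies $G\geq\Lambda^T$ and $\Gamma=3\Lambda^2G^2/2$.

\subsubsection{Active positions and activation errors}
\begin{lemma}\label{lem:lazy}
For every $\bs$ and $0<\theta\leq1$,
\begin{align}
|S_T|\leq2I_i\theta^{-\alpha},\qquad
\sum_b\|\tilde x^T_b-x'^T_b\|^2\leq3G^2I_i\theta^{2-\alpha}.
\end{align}
\end{lemma}
\begin{proof}
Let $\epsilon_t=\max_b\|\tilde x^t_b-x'^t_b\|$, with $\epsilon_0=0$.
Lemma~\ref{lem:att} gives $\|\tilde y^t_b-y'^t_b\|\leq3\Lambda\epsilon_{t-1}$ for all $b$.
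By \Eq{lip}, the vector $F_t(\tilde x^{t-1}_b,\tilde y^t_b)$ is then within $4\Lambda^2\epsilon_{t-1}$ of $x'^t_b$.
For $b\notin S_t$, we have $\tilde x^{t-1}_b=x^{t-1}_b$ and $\|\tilde y^t_b-y^t_b\|\leq\theta_t$.
Keeping the stored activation thus adds an error of at most $\Lambda\theta_t$, and
\begin{align}
\epsilon_t\leq4\Lambda^2\epsilon_{t-1}+\Lambda\theta_t .
\end{align}
Since $\theta_t=12\Lambda^2\theta_{t-1}$, induction yields
\begin{align}
\epsilon_t\leq2\Lambda\theta_t\leq G\theta,\qquad 3\Lambda\epsilon_{t-1}\leq\theta_t/2 .
\label{eq:eps}
\end{align}

If $b\neq a$ becomes active in cell $t$, then $\|y'^t_b-y^t_b\|>\theta_t-3\Lambda\epsilon_{t-1}\geq\theta/2$, so that $u_{ib}>\theta/2$.
Therefore $|S_T|\leq1+(2/\theta)^\alpha(I_i-1)\leq2I_i\theta^{-\alpha}$.

The active positions contribute at most $|S_T|G^2\theta^2\leq2G^2I_i\theta^{2-\alpha}$ to the sum of squared errors.
At an inactive position, the error equals $\|x^T_b-x'^T_b\|$.
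The embedding is unchanged there, so \Eq{lip} bounds this error by $\Lambda^Tu_{ib}\leq Gu_{ib}$.
It is also at most $G\theta$, and its square is thus at most $G^2\theta^{2-\alpha}u_{ib}^\alpha$.
Summing over $b$ completes the proof.
\end{proof}

\subsubsection{Error of the amplitude ratio}
\begin{lemma}\label{lem:ratio}
For $0<\theta\leq1$, we have $\Ex(r^\theta_i-r_i)^2\leq\Gamma\theta^{2-\alpha}\,\Ex I_i$.
\end{lemma}
\begin{proof}
For a configuration $\bt$ with patches $\tau_b$, we run the lazy pass from $\bs=\bt^i$ and define $q(\bt)=\prod_b\pi(\tau_b|\tilde x^T_b)$.
Each step of the pass at position $b$, including the decision to activate it, uses only positions $c\leq b$.
Thus $\tilde x^T_b$ is a function of $\tau_1,\dots,\tau_{b-1}$, and $q$ is a \emph{normalized} autoregressive distribution.

By construction, $\pi(\bs)(r^\theta_i)^2=q(\bs^i)$ and $\pi(\bs)r_i^2=\pi(\bs^i)$.
Therefore
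\begin{align}
\Ex(r_i^\theta-r_i)^2=2-2\sum_{\bt}\sqrt{\pi(\bt)q(\bt)}
\leq-2\ln\sum_{\bt}\pi(\bt)\sqrt{\frac{q(\bt)}{\pi(\bt)}}
\leq\mathrm{KL}(\pi\|q),
\end{align}
where KL is the Kullback--Leibler divergence and the last step is Jensen's inequality.
By the chain rule, $\mathrm{KL}(\pi\|q)$ is the sum over $b$ of the divergences between $\pi(\cdot|x'^T_b)$ and $\pi(\cdot|\tilde x^T_b)$, averaged over $\bt\sim\pi$.

Hoeffding's lemma states that $\ln\langle\mathrm e^{-\xi}\rangle\leq-\langle\xi\rangle+\epsilon^2/2$ for a random variable with $|\xi|\leq\epsilon$~\cite{Hoeffding1963}.
We apply it to $\xi=\ln[\pi(s|x'^T_b)/\pi(s|\tilde x^T_b)]$ with $s\sim\pi(\cdot|x'^T_b)$.
The left side vanishes, so \Eq{lip} bounds the divergence $\langle\xi\rangle$ by $\Lambda^2\|\tilde x^T_b-x'^T_b\|^2/2$.
Lemma~\ref{lem:lazy} now gives
\begin{align}
\mathrm{KL}(\pi\|q)\leq\Gamma\theta^{2-\alpha}\sum_{\bt}\pi(\bt)I_i(\bt^i)=\Gamma\theta^{2-\alpha}\,\Ex I_i ,
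\end{align}
as claimed.
\end{proof}

\subsubsection{Randomized levels}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_l=2^l$ if $\ell\geq l$, and $M_l=0$ otherwise.
Then $M_0=1$, $\Ex M_l=1$, and $\Ex M_lM_{l'}=2^{\min(l,l')}$.
The increments $M_{l+1}-M_l$ thus have mean zero and variance $2^l$, and they are uncorrelated.
Summation by parts in \Eq{est} gives
\begin{align}
\hat r_i-r_i=\sum_{l=1}^J(M_l-1)(r_{i,l}-r_{i,l-1})=\sum_{l=0}^{J-1}(M_{l+1}-M_l)(r_i-r_{i,l}).
\end{align}
At fixed $\bs$, the estimator $\hat r_i$ therefore has mean $r_i$ and variance $\sum_{l<J}2^l(r_i-r_{i,l})^2$.
The levels of different atoms are independent, so the law of total variance and Lemma~\ref{lem:ratio} yield
\begin{align}
\Sigma^2=\frac{\Omega^2}{4}\sum_i\sum_{l=0}^{J-1}2^l\,\Ex(r_i-r_{i,l})^2
\leq\frac{\Omega^2N}{4}\,\Gamma\cI_\alpha\sum_{l=0}^{J-1}2^l(2^{-l}\theta)^{2-\alpha}.
\end{align}
This is the first bound in \Eq{main}.

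Each atom needs one readout for its own patch.
Level $l<J$ is evaluated with probability $2^{-l}$ and takes at most $2I_i(2^{-l}\theta)^{-\alpha}$ iterations by Lemma~\ref{lem:lazy}.
The full pass takes at most $n$ iterations and has probability $2^{-J}\leq1/n$.
Atom $i$ thus costs at most $2+2J_\alpha\theta^{-\alpha}\Ex I_i$ iterations on average, and summing over $i$ gives the second bound.
Finally, \Eq{eta} follows from $J_1=J$.
\end{proof}

\subsection{Influence of a flipped atom}
We write $\Delta_ix=x(\bs^i)-x(\bs)$ and sum over all flips at a fixed position,
\begin{align}
X_t(\bs)=\max_b\sum_i\|\Delta_ix^t_b\|,\qquad Y_{tb}(\bs)=\sum_i\|\Delta_iy^t_b\|.
\end{align}
The definition of $\Lambda$ and $n/N=1/p$ give
\begin{align}
X_0\leq p\Lambda,\qquad X_t\leq\Lambda\big(X_{t-1}+\max_bY_{tb}\big),\qquad
\cI_1\leq1+\frac1p\sum_{t=1}^T\max_b\Ex Y_{tb}.
\label{eq:XY}
\end{align}

\subsubsection{Bounded scores}
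\begin{proof}[Proof of Theorem~\ref{thm:infl}(a)]
In every head, $A_{bc}\leq\mathrm e^{2B}P_{bc}$ for all configurations.
The right side does not depend on the flipped atom, and the rows of $P$ sum to one.
Summing \Eq{att} over $i$ thus gives $Y_{tb}\leq3\Lambda\mathrm e^{2B}X_{t-1}$.
With $K=4\Lambda^2\mathrm e^{2B}$, \Eq{XY} implies $X_t\leq p\Lambda K^t$ and $Y_{tb}\leq pK^t$.
Hence $\cI_1\leq\sum_{t=0}^TK^t\leq2K^T$.
\end{proof}

\subsubsection{Large scores}
For large scores, a flip can attract attention that its patch did not receive before.
In a particular configuration, many different flips may be able to do so.
We show that such configurations are rare.
For the first cell, let
\begin{align}
U(\bs)=\max_{b,\mu}\sum_{i:\,a(i)<b}A^{1\mu}_{b,a(i)}(\bs^i).
\end{align}

\begin{lemma}\label{lem:tail}
If $\pi(\bs^i)\leq\rho\,\pi(\bs)$ for all $i$ and $\bs$, then $\Ex U\leq p+4p\rho\left[4+\ln(5\Lambda hn)\right]$.
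\end{lemma}
\begin{proof}
The assumption implies $\rho\geq1$.
We fix $b$ and $\mu$.
Once the input $s_{b-1}$ of position $b$ is given, the numerator $w_c$ of $A^{1\mu}_{bc}$ depends only on $s_{c-1}$.
For $z>0$ and $1<c<b$, we define two numbers in $[0,1]$,
\begin{align}
f_c(s)=\min\{1,w_c(s)/z\},\qquad g_c(s)=\frac1p\sum_{i:\,a(i)=c}f_c(s^i),
\end{align}
evaluated at $s=s_{c-1}$.
We set $Q_{b\mu z}=\sum_{1<c<b}\left[g_c/(4\rho)-f_c\right]$.

We first show that $\Ex\exp(Q_{b\mu z})\leq1$ for fixed $z$.
We reveal $s_{b-1}$ first, and then $s_1,\dots,s_{b-2}$ in order.
Let $\omega$ be the distribution of $s_{c-1}$ conditioned on the patches revealed before it.
Summing the assumption over the remaining patches gives $\omega(s^i)\leq\rho\,\omega(s)$.
The substitution $s\to s^i$ then shows $\langle g_c\rangle_\omega\leq\rho\langle f_c\rangle_\omega$.
On $[0,1]$ we have $\mathrm e^{-x}\leq1-x/2$ and $\mathrm e^x-1\leq2x$, so that
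\begin{align}
\left\langle\mathrm e^{g_c/(4\rho)-f_c}\right\rangle_\omega
\leq\left\langle\mathrm e^{-f_c}+\mathrm e^{g_c/(4\rho)}-1\right\rangle_\omega
\leq1-\frac{\langle f_c\rangle_\omega}{2}+\frac{\langle g_c\rangle_\omega}{2\rho}\leq1 .
\end{align}
Applying this bound successively, from the last revealed patch to the first, proves the claim.

The normalization $Z=\sum_{c\leq b}w_c$ lies in $[\mathrm e^{-\Lambda},\mathrm e^{\Lambda}]$.
The unique integer power of two in $(Z/4,Z/2]$ therefore belongs to a fixed set of at most $2+2\Lambda/\ln2\leq5\Lambda$ values.
Let $Q$ be the maximum of $Q_{b\mu z}$ over these values of $z$ and over all $b$ and $\mu$.
Jensen's inequality gives $\Ex Q\leq\ln\Ex\,\mathrm e^Q\leq\ln(5\Lambda hn)$.

For a given configuration, we now take the power of two $z\in(Z/4,Z/2]$.
Then $\sum_cf_c\leq Z/z<4$, and thus $\sum_cg_c\leq4\rho(4+Q)$.
At most one position has $w_c>Z/2$, and its atoms contribute at most $p$ to $U$.
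At any other position, a flip that changes $w_c$ to $w'_c$ leads to the attention weight
\begin{align}
\frac{w'_c}{w'_c+Z-w_c}\leq\min\{1,w'_c/z\}.
\end{align}
These flips contribute at most $p\sum_cg_c$.
Hence $U\leq p+4p\rho(4+Q)$, and averaging completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infl}(b)]
In the first cell, only the input at $a=a(i)$ changes.
Lemma~\ref{lem:att} gives
\begin{align}
\|\Delta_iy^1_b\|\leq\Lambda^2\left[\mathbf 1_{a=b}+A^1_{ba}(\bs)+A^1_{ba}(\bs^i)\right].
\end{align}
Summed over $i$, the three terms in brackets are at most $p$, $p$, and $p+U$.
Thus $Y_{1b}\leq\Lambda^2(3p+U)$, and $X_1\leq\Lambda^3(4p+U)$ by \Eq{XY}.

In the second cell, we again sum \Eq{att} over $i$.
The term $d_b$ and the term containing $A^2(\bs)$ each contribute at most $\Lambda X_1$.
In the remaining term, we count each flip from its other end, as is customary for the average sensitivity of Boolean formulas~\cite{ODonnell2014}.
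Since $\|\Delta_ix^1_c\|$ is invariant under $\bs\to\bs^i$,
\begin{align}
\sum_{i,\bs,c}\pi(\bs)A^2_{bc}(\bs^i)\|\Delta_ix^1_c\|
=\sum_{i,\bs,c}\pi(\bs^i)A^2_{bc}(\bs)\|\Delta_ix^1_c\|\leq\rho\,\Ex X_1 .
\end{align}
Therefore $\Ex Y_{2b}\leq3\rho\Lambda\,\Ex X_1$, and \Eq{XY} gives $\cI_1\leq1+4\rho\Lambda^4(4+\Ex U/p)$.
Lemma~\ref{lem:tail} and $\ln(5\Lambda hn)>2$ imply $4+\Ex U/p\leq15\rho\ln(5\Lambda hn)$, which proves the stated bound.
\end{proof}

\subsubsection{Amplitude ratios of the Rydberg ground state}
We derive \Eq{rho} with a standard maximum principle.
Let the ratio $r_i(\bs)$ of the exact ground state attain its maximum $r_*\geq1$ at the pair $(i,\bs)$.
For $j\neq i$, we have $r_j(\bs^i)=r_j(\bs)\,r_i(\bs^j)/r_*\leq r_j(\bs)$.
The local energies at $\bs$ and $\bs^i$ are equal, so that
\begin{align}
\frac\Omega2\left(r_*-\frac1{r_*}\right)\leq V(\bs)-V(\bs^i)\leq|\delta|+\sum_{j\neq i}V_{i,j}\leq|\delta|+5\Omega R_{\mathrm b}^6 .
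\end{align}
The last step sums over square shells around atom $i$ and uses $4.5+8\sum_{m\geq2}m^{-5}<5$.
Since $1/r_*\leq1$, the square $r_*^2$ is bounded by \Eq{rho}.

\subsection{Computational complexity}
\begin{proof}[Proof of Theorem~\ref{thm:total}]
We use $\alpha=1$ and the bound $\cI$ of Theorem~\ref{thm:infl}(a), so that $1/\theta=\cO(\log N)$ in \Eq{eta}.
The interaction in $V(\bs)$ is a convolution on the lattice and takes $\cO(N\log N)$ operations with a fast Fourier transform.
Backpropagation costs a constant multiple of one network pass.
It remains to count sampling and lazy passes.

(a) Sampling takes $\cO(n^2)$ operations, and we store the numerator and denominator of every attention output.
In a lazy pass, a position in $S_{t-1}$ has a new query, and we recompute its row with $\cO(n)$ operations.
Any other position keeps its query, so that only $|S_{t-1}|$ terms of its stored sums must be replaced.
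A lazy pass thus takes $\cO(n|S_T|)$ operations, and \Eq{eta} gives the total $\cO(nN\log^2N)$.

(b) The output of a linear head at position $b$ follows from the running sums $\sum_{c\leq b}\chi(x_c)$ and $\sum_{c\leq b}\chi(x_c)\otimes v(x_c)$.
Sampling thus takes $\cO(Dn)$ operations, and we store these sums for every $b$.

To find $S_t$ without visiting all positions, we compute $W=\sum_{c\in S_{t-1}}\|\tilde x^{t-1}_c-x^{t-1}_c\|$.
Suppose that $b\notin S_{t-1}$ and that no window of $b$ meets $S_{t-1}$.
Only the linear heads then see the changed inputs, and Lemma~\ref{lem:att} gives $\|\tilde y^t_b-y^t_b\|\leq2\Lambda\mathrm e^{2B}W/b$.
It therefore suffices to visit $S_{t-1}$, its $\cO(1)$ translates by the window offsets, and the positions $b<2\Lambda\mathrm e^{2B}W/\theta$.
By \Eq{lip}, \Eq{eps}, and Lemma~\ref{lem:lazy},
\begin{align}
W\leq|S_T|\,G\theta+\sum_c\|x'^{t-1}_c-x^{t-1}_c\|\leq\left(2G+\Lambda^{T+1}\right)I_i .
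\end{align}
Hence there are $\cO(I_i/\theta)$ positions to visit, and they form a union of $\cO(1)$ sorted lists.
We go through them in increasing order and accumulate the corrections to the running sums, at $\cO(D)$ operations per position.

Level $l$ thus takes $\cO(2^lDI_i/\theta)$ operations and is evaluated with probability $2^{-l}$.
The full pass adds $\cO(D)$ on average.
Summing over levels and atoms gives $\cO(DN\cI J/\theta)=\cO(DN\log^2N)$.

(c) Let $\mathcal T_m$ be the Taylor polynomial of degree $m$ of the exponential function, and replace each score $e$ by $\ln\mathcal T_m(e)$.
At fixed $B$ and small $\epsilon$, a degree $m=\cO(\log1/\epsilon)$ ensures that $\mathcal T_m(e)>0$ and $|\ln\mathcal T_m(e)-e|\leq\epsilon$ for $|e|\leq B$.
It also ensures that the derivative $\mathcal T_{m-1}/\mathcal T_m$ lies in $[0,2]$, so that $B$ and $\Lambda$ remain bounded.
Expanding $\mathcal T_m(e)$ in monomials of the query gives a linear head with $D=\binom{m+d_0}{d_0}$.

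By \Eq{tv}, the replacement changes each attention output by $\cO(\epsilon)$ at equal inputs.
Lemma~\ref{lem:att} and \Eq{lip} propagate this through the $T$ cells, and each $\ln\pi(s_b|x^T_b)$ changes by $\cO(\epsilon)$.
Thus $\ln\Psi$ changes by $\cO(n\epsilon)$, and we choose $\epsilon=N^{-k-1}$.
\end{proof}

\subsection{Implementation details}
For a batch of $N_{\mathrm s}\geq2$ independent samples $\bs_j$, let $O_j$ be the gradient of $\ln\Psi(\bs_j)$ with respect to the weights, and let $\bar O$ be its batch mean.
We insert \Eq{est} into the standard unbiased gradient estimator~\cite{Abrahamsen2023},
\begin{align}
\hat{\boldsymbol g}=\frac{2}{N_{\mathrm s}-1}\sum_{j=1}^{N_{\mathrm s}}\hat E(\bs_j)\left(O_j-\bar O\right).
\end{align}
No derivative is taken through a lazy pass.
For each fixed batch, the mean of $\hat{\boldsymbol g}$ is the gradient $\boldsymbol g$ obtained from exact local energies.
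The errors of different samples are independent and have mean zero.
The Jensen and Cauchy--Schwarz inequalities then give
\begin{align}
\Ex\|\hat{\boldsymbol g}-\boldsymbol g\|\leq\frac{2\sqrt{N_{\mathrm s}}}{N_{\mathrm s}-1}\,\Sigma\,\Big(\Ex\max_j\|O_j-\bar O\|^2\Big)^{1/2}.
\end{align}
The added variance can be monitored during training.
Two evaluations $\hat E$ and $\hat E'$ on the same sample with independent levels satisfy $\Ex(\hat E-\hat E')^2=2\Sigma^2$.

\section{Data and code availability}
No data or code were generated for this work.

\end{document}
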